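# Permanent vortex dipoles from a slowly moving obstacle in superfluid Fermi gas in BCS limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a moving obstacle can generate vortex dipoles which never disappear, within the planar nonlinear Schrödinger equation for a Fermi superfluid in the BCS limit. A state of large momentum $P$ must contain vortices if its energy lies a fixed fraction below $3(\sigma^2P^2/2\pi)^{1/3}$, where $\sigma$ is the tension of the black soliton. This constant is optimal. We then push a long, thin Gaussian light sheet through the ground state at an arbitrarily low speed, apply an arbitrarily weak phase seed, and ramp the sheet down. The superfluid ends below the threshold, and it contains vortices of both signs at every later time.

## I. Introduction

Circulation in a superfluid is quantized, and in a flat cloud at rest it appears as pairs of opposite vortices. Such dipoles have been made by sweeping a laser beam through a Bose–Einstein condensate [1]. In Fermi gases, vortices have been obtained from decaying solitons [2] and, recently, from moving obstacles in a homogeneous two-dimensional gas [3]. For the BCS limit, Gautam [4] integrated a nonlinear Schrödinger equation (NLSE) with nonlinearity $|\psi|^{4/3}$ in a pancake-shaped trap. A Gaussian obstacle moved above a critical speed and ramped down left a dipole, which lasted through the simulation. Shock waves also decayed into dipoles through the snake instability. The shedding threshold [5–7] and the snake instability [8] have been studied further by numerical and approximate methods.

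Much less has been proved; see the discussion in Ref. [9]. Lin and Wei [10] constructed *steady* flows past an obstacle that carry a vortex. Planar traveling waves of the Gross–Pitaevskii equation [11] are now known to exist at every subsonic speed [12]. The set of energy-minimizing waves is orbitally stable for general nonlinearities [13], which controls states that already start close to such a wave. Enciso and Peralta-Salas [14] realized prescribed changes of vortex topology for short times, using specially built data in a nearly linear regime. To our knowledge, none of the existing results shows that an obstacle acting on the ground state creates vortices that survive.

Here we prove both generation and survival, for all time and in the fully nonlinear regime. Survival follows from a sharp inequality between two conserved quantities, so it needs no closeness to a stationary solution. The inequality rests on an analogy with fracture. A vortex-free state can carry a large momentum cheaply only by opening a crack in the density. The balance between crack energy and flow energy is that of Griffith [15], and the NLSE energy plays the role of the Ambrosio–Tortorelli functional [16]. Our way of generating vortices is a quantum version of the plate of Klein and Taylor [17], which is pushed through an ideal fluid and then removed.

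Section II introduces the model and proves the inequality. Section III shows that a moving light sheet takes the superfluid across the threshold. Section IV gives the conclusions and the limits of the results.

## II. Survival of the vortex dipoles below an energy–momentum threshold

We use the planar form [18] of the NLSE of Ref. [4], on a uniform background. In units set by the pair mass, the chemical potential and the background density, it reads

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+|\psi|^{2\gamma}-1+V(\mathbf r,t)\right]\psi,\qquad \mathbf r=(x,y)\in\mathbb R^2, \tag{1}
$$

with $V\ge0$. The BCS superfluid under tight axial confinement has $\gamma=2/3$. We allow any $0<\gamma\le1$, which includes the Gross–Pitaevskii equation.

Let $n=|\psi|^2$ and $\mathbf j=\mathrm{Im}(\psi^*\nabla\psi)$. The energy and momentum are

$$
E=\int(e+Vn)\,d\mathbf r,\qquad P=\int\mathrm{Im}\left[(\psi^*-1)\partial_x\psi\right]d\mathbf r,
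$$

where

$$
e=\tfrac12|\nabla\psi|^2+F(n),\qquad F(n)=\frac{n^{1+\gamma}-1}{1+\gamma}-(n-1).
$$

We take $\psi-1\in H^2$, so $\psi$ is continuous and tends to $1$ at infinity. For the potentials used below, Kato's theory [19] gives a unique solution in this class. It is global because $E$ stays bounded on bounded time intervals and $\frac{d}{dt}\|\psi-1\|_2\le C\sqrt E+\|V\|_2$. It satisfies

$$
\dot E=\int n\,\partial_tV,\qquad \dot P=-\int n\,\partial_xV. \tag{2}
$$

Since $F(n)\ge c(\sqrt n-1)^2$, bounded test fields obey

$$
\begin{aligned}
\Big|\int\mathbf Y\cdot\mathbf j\Big|&\le\int|\mathbf Y||\nabla\psi|+C\|\mathbf Y\|_\infty E,\\
\Big|\int Y(n-1)\Big|&\le C\|Y\|_2\sqrt E+C\|Y\|_\infty E.
\end{aligned} \tag{3}
$$

The black soliton $\phi(x)$ solves $\phi'=\sqrt{2F(\phi^2)}$ with $\phi(0)=0$. Its energy per unit length is $\sigma=\sigma_0$, where

$$
\sigma_s=2\int_s^1\sqrt{2F(r^2)}\,dr .
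$$

To measure vorticity, fix $0<s<1$. Consider finite unions $\Gamma$ of segments such that the phase has zero winding on every closed curve in $\{|\psi|>s\}\setminus\Gamma$. Let $\ell_s(\psi)$ be the infimum of their total lengths. This is a variant of the minimal connection of Ref. [20]. For a single dipole it is the distance between the two cores.

If $\ell_s>0$, some closed curve on which $|\psi|>s$ carries nonzero quantized circulation. The circulation at infinity vanishes, so vortices of both signs are then present.

**Theorem 1.** *For $0<s<1$ and $\varepsilon>0$ there is $P_0$ such that every state with $|P|\ge P_0$ satisfies, for $V=0$,*

$$
E+\sigma_s\ell_s\ \ge\ 3(1-\varepsilon)\left(\frac{\sigma_s^2P^2}{2\pi}\right)^{1/3}. \tag{4}
$$

Without an obstacle, $E$ and $P$ are conserved. A state whose energy is below the right side therefore keeps $\ell_s$ bounded below forever.

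The proof needs two lemmas. For a field $\mathbf u\in L^2$ with compactly supported vorticity $\omega=\partial_xu_y-\partial_yu_x$, define the impulse $I(\mathbf u)=\langle\omega,y\rangle$. It equals $\int u_x$ when $\mathbf u$ has compact support. It is weakly continuous on fields whose vorticity lies in a fixed disk.

**Lemma 1.** *Let $\omega=\sum\omega_i$, where the $\omega_i$ are supported in finitely many disjoint compact connected sets $K_i$ and are neutral, $\langle\omega_i,1\rangle=0$. The $K_i$ can be translated, without overlap of their interiors, so that their union is connected and the translated vorticity is that of a divergence-free field $\mathbf u'$ with*

$$
\|\mathbf u'\|_2\le\|\mathbf u\|_2,\qquad I(\mathbf u')=I(\mathbf u).
$$

*Proof.* This is Earnshaw's argument; for related subharmonicity results see Ref. [21]. Among fields with vorticity $\omega$, the divergence-free one has the least squared norm, which is the Coulomb energy $\|\omega\|_{\dot H^{-1}}^2$.

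Translate $K_1$ by $\mathbf b$. Only its interaction energy $W(\mathbf b)$ with the other pieces changes. The function $W$ is continuous and bounded. It is harmonic on the open set where $K_1+\mathbf b$ misses the other pieces, and its singularity at infinity is removable. By the minimum principle, the component of this set containing $0$ has a boundary point with $W(\mathbf b)\le W(0)$.

At that point $K_1+\mathbf b$ touches another piece. Merge the touching pieces and repeat. Neutrality keeps $I$ unchanged. ∎

We write $SBV$ for the special functions of bounded variation. For such a function, $\nabla f$ is the regular part of the gradient and $|J_f|$ is the length of the jump set.

**Lemma 2.** *Let $f$ be bounded and locally in $SBV$, with $\nabla f\in L^2$ and bounded jump set. Then*

$$
|I(\nabla f)|\le\frac{\sqrt\pi}{2}\,|J_f|\,\|\nabla f\|_2 . \tag{5}
$$

*Proof.* First let $f$ be locally $H^1$ outside a finite union of segments of total length $L$. Each component of that union is neutral, because $f$ is single valued around it. By Lemma 1 we may replace $\nabla f$ by a field $\mathbf u'$ whose vorticity lies on a connected union $K$ of the translated segments.

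Schiffer's theorem [22] states that logarithmic capacity is subadditive for two continua with a common point. A segment has capacity one quarter of its length. Adding the segments one at a time gives $\kappa=\mathrm{cap}\,K\le L/4$.

Let $z=\kappa\xi+b_0+b_1/\xi+\cdots$ map $|\xi|>1$ conformally onto the unbounded component of the complement of $K$. Put $h=y-\kappa\,\mathrm{Im}(\xi+1/\xi)$ on that component and $h=y$ elsewhere. The area theorem gives the omitted area as $\pi(\kappa^2-\sum m|b_m|^2)$, and also $|b_1|\le\kappa$. Hence

$$
\|\nabla h\|_2^2=\pi\left(|b_1-\kappa|^2-|b_1|^2+\kappa^2\right)\le4\pi\kappa^2 .
$$

The function $h-y$ is continuous, locally $H^1$, and zero on $K$. Therefore $I(\mathbf u')=\int\mathbf u'\cdot(\partial_yh,-\partial_xh)$, and the Cauchy–Schwarz inequality gives Eq. (5) with $L$ in place of $|J_f|$.

For general $f$ we use the density theorem of Ref. [23] on a large square. It provides $f_m$, smooth outside finite unions of segments of length at most $|J_f|+o(1)$, with $f_m\to f$ and $\nabla f_m\to\nabla f$ in $L^2$. Take a cutoff $\chi$ supported in the square and equal to $1$ near $J_f$. Apply the first case to $\chi f_m+(1-\chi)f$ and pass to the limit. ∎

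We also use the following compactness statement [24,25]. Let $f_k$ be uniformly bounded $SBV$ functions on a disk, with $\nabla f_k$ bounded in $L^2$. Suppose they vanish on sets $A_k$ whose area tends to zero, and

$$
\mathrm{Per}\,A_k+2|J_{f_k}\setminus\partial A_k|\le2L+o(1). \tag{6}
$$

Then a subsequence converges to some $f\in SBV$, with $\nabla f_k\rightharpoonup\nabla f$ and $|J_f|\le L$. The factor $2$ appears because a collapsing hole has two sides.

*Proof of Theorem 1.* Suppose Eq. (4) fails along a sequence with $|P|\to\infty$, and call its right side $\lambda$. We omit the sequence index and pass to subsequences freely.

Fix $s<s_1<s_2<1$ and put $\sigma'=\sigma_{s_1}-\sigma_{s_2}$. After approximation in $H^2$, and hence uniformly, we may assume that $\psi-1$ is smooth and compactly supported. We may also assume that $\psi=|\psi|e^{i\theta}$ with $\theta$ single valued on $\{|\psi|>s_1\}\setminus\Gamma$, where $E+\sigma_s|\Gamma|<\lambda$.

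*Locating the cracks.* Let $E_m=\int(\frac12|\nabla|\psi||^2+F)$ and $E_\theta=E-E_m$. The coarea formula gives

$$
E_m\ge\int_0^1\sqrt{2F(r^2)}\ \mathrm{Per}\{|\psi|\le r\}\,dr .
$$

So some regular level $r\in(s_1,s_2)$ has perimeter at most $2E_m/\sigma'$. At some regular level $r'\in(s_2,1)$, the sublevel set has perimeter and area $O(\lambda)$. Add thin tubes around $\Gamma$ to these two sets, and call the results $A\subset\mathrm{int}\,A'$. Then $A'$ still has perimeter and area $O(\lambda)$, and

$$
\mathrm{Per}\,A\le2L,\qquad \sigma'L+E_\theta\le\lambda+O(1), \tag{7}
$$

where $L=E_m/\sigma'+|\Gamma|+1$.

Let $\mathbf u=\nabla\theta$ outside $A$ and $\mathbf u=0$ on $A$. Split it into the part $\mathbf u_1$ outside $A'$ and the part $\mathbf u_2$ inside. Then

$$
\|\mathbf u_1\|_2^2\le2E_\theta/s_2^2,\qquad \|\mathbf u_2\|_2^2=O(\lambda).
$$

Outside $A$ we have $|\mathbf j-\mathbf u|\le C\big||\psi|-1\big||\nabla\psi|$, and $\int_A|\mathbf j|=O(\lambda)$ by Eq. (3). Thus $P=I(\mathbf u)+O(\lambda)$.

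Now divide lengths by $\lambda$ and multiply the fields by $\sqrt\lambda$. The $L^2$ norms and perimeters become bounded, the area of $A'$ tends to zero, and $I(\mathbf u)=P/\lambda^{3/2}+o(1)$.

*Gathering the cracks.* Apply Lemma 1 to $\mathbf u_1$ and the components of $A'$. Move with each component the parts of $A$ and $\mathbf u_2$ that it contains. The new $A'$ is connected and has bounded perimeter, so it lies in a fixed disk.

The new field $\mathbf u'=\mathbf u_1'+\mathbf u_2'$ has the same impulse as $\mathbf u$. Its vorticity lies on the new $A$, every component of which is neutral. Hence $\mathbf u'=\nabla f$ outside $A$. Outside the disk, $f$ is harmonic with bounded Dirichlet integral. After subtracting a constant, $|f|\le C$ outside a larger disk.

*Passing to the limit.* Fix $N>4C$. By the coarea formula there is $\tau\in(N/4,3N/4)$ such that the level lines $f\in\tau+N\mathbb Z$ have total length $O(1/N)$. Reduce $f$ modulo $N$ to the interval $(\tau-N,\tau]$, and set it to zero on $A$. This changes neither the gradient outside $A$ nor the function outside the larger disk.

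The resulting functions satisfy Eq. (6), with $L$ replaced by $l+O(1/N)$, where $l=\lim L/\lambda$. Let $f_\infty$ be their limit. Fields bounded in $L^2$ and supported on sets of vanishing area tend weakly to zero. So $\nabla f_\infty$ is the weak limit of both $\mathbf u'$ and $\mathbf u_1'$.

Put $q=\lim E_\theta/\lambda$. Lemma 2, followed by $N\to\infty$, gives

$$
\lim\frac{|P|}{\lambda^{3/2}}\le\frac{\sqrt\pi}{2}\,l\,\frac{\sqrt{2q}}{s_2}\le\frac{\sqrt{2\pi/27}}{\sigma's_2}.
$$

The last step maximizes $l\sqrt q$ subject to $\sigma'l+q\le1$. By the definition of $\lambda$, the left side equals $(1-\varepsilon)^{-3/2}\sqrt{2\pi/27}/\sigma_s$. This is a contradiction when $s_1$ is near $s$ and $s_2$ is near $1$. ∎

The constant in Eq. (4) is optimal as $s\to0$. To see this, consider the classical flow of a moving plate,

$$
\Phi_*+i\Theta_*=z-\sqrt{z^2+1},\qquad z=x+iy,
$$

with the cut on $x=0$, $|y|\le1$. On the cut, $\Theta_*=y$ and $\Phi_*(0^\pm,y)=\mp\sqrt{1-y^2}$. Also $\|\nabla\Phi_*\|_2^2=\pi$.

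For any $\delta>0$, truncation and smoothing give compactly supported $\Phi,\Theta$ with the following properties:

- Their gradients are within $\delta$ of $\nabla\Phi_*$ and $\nabla\Theta_*$ in $L^2$.
- $\Theta$ is smooth and equals $y$ near the cut.
- $\Phi$ is odd in $x$, smooth up to the axis from either side, and zero on $x=0$, $|y|\ge1$.
- $\left|2\int\Phi(0^+,y)\,dy+\pi\right|\le\delta$.

Let $d$ be the distance to the segment $x=0$, $|y|\le a$. Take $\psi=\phi(d)\exp[iva\Phi(\mathbf r/a)]$, with the modulus smoothed so that it vanishes near the segment. This state has $\ell_s=0$ for all $s$. Choose $v^2=2\sigma/\pi a$. As $a\to\infty$ and then $\delta\to0$,

$$
E\simeq2\sigma a+\tfrac12\pi a^2v^2=3\sigma a,\qquad P\simeq\pi a^2v=\sqrt{2\pi\sigma}\,a^{3/2}. \tag{8}
$$

These values satisfy $E=3(\sigma^2P^2/2\pi)^{1/3}$.

## III. Generation of the vortex dipoles by a slowly moving light sheet

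Our obstacle is a Gaussian beam stretched along a segment,

$$
V(\mathbf r,t)=V_0(t)\exp\left(-2d^2/w_0^2\right),
$$

where $d$ is now the distance to $\{x=x_0(t),\ |y|\le a\}$. It lies between the round beam and the infinite barrier of Ref. [4]. For large $a$ we set

$$
w_0=\frac1{\ln a},\qquad T=a^{5/4},\qquad v=\sqrt{\frac{2\sigma}{\pi a}} .
$$

The superfluid starts in its real, nonnegative ground state in the presence of the sheet. The protocol has three parts.

1. For $0\le t\le T$, the height is $V_0=a^3$ and the speed is $\dot x_0=vt/T$. We choose the origin so that $x_0(T)=0$.

2. At $t=T$ the sheet stops, and a phase seed $\psi\to e^{i\Sigma}\psi$ is imprinted on one side of it:

$$
\Sigma=\beta\,h_1(x)\,h_2(y)\sin(y/R).
$$

Here $h_1,h_2$ are smooth cutoffs. The first is supported in $[0,2R]$ and equals $1$ on $[w_0,R]$. The second is supported in $|y|\le a$ and equals $1$ for $|y|\le a-R$. Their slopes are at most $C/R$, except that $|h_1'|\le C/w_0$ on $[0,w_0]$.

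3. For $T<t<T+1$, the height is $V_0=(T+1-t)/w_0$. Afterwards $V=0$.

**Theorem 2.** *For every seed amplitude $0<\beta\le1$ there are $R,g,s>0$ such that, for all sufficiently large $a$, the final state has*

$$
P=(1+o(1))\sqrt{2\pi\sigma}\,a^{3/2},\qquad E\le(3\sigma-g)a. \tag{9}
$$

*Moreover, $\ell_s(\psi(t))\ge ga/2\sigma$ for every $t\ge T+1$.*

The last statement follows from Eq. (9) and Theorem 1 with $s$ and $\varepsilon$ small, because $\sigma_s\to\sigma$. To prove Eq. (9), we show that the push brings the superfluid to the threshold values of Eq. (8). The ramp then removes a fixed fraction of the energy at almost constant momentum. Below, constants in $O(\cdot)$ may depend on $\delta$ and $R$, while $C$ does not.

*Energy stored along the sheet.* Use the trial state $\phi((d-d_0)_+)$, where $d_0=w_0\sqrt{2\ln a}\to0$. It gives

$$
E(0)\le2\sigma a+o(a). \tag{10}
$$

Let $S$ be the strip $|x-x_0|<\sqrt a$, $|y|<a$. On each line of constant $y$ in $S$, define

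$$
e_1(y)=\int\left(\tfrac12|\partial_x\psi|^2+F\right)dx,\qquad m(y)=\min_{|x-x_0|\le w_0}|\psi| .
$$

On either side of the sheet, $|\psi|$ must come close to $1$, or else $\int F\,dx$ is large. The inequality $\frac12|\partial_x\psi|^2+F\ge\sqrt{2F}\,\big|\partial_x|\psi|\big|$ therefore gives

$$
e_1\ge\sigma-Cm-o(1). \tag{11}
$$

We also need the case of equality. If $e_1\to\sigma$ and $m\to0$ along a sequence of lines, then a subsequence converges locally uniformly, with $x$ measured from the sheet, to

$$
\phi(|x|)\,e^{i\theta_\pm}\qquad(\pm x>0), \tag{12}
$$

for some constants $\theta_\pm$. Indeed, a weak $H^1_{\rm loc}$ limit vanishes at $0$ and has energy at most $\sigma$. Each half-line costs at least $\sigma/2$, with equality only for this profile.

*Momentum balance.* Let $H$ be the larger of $a$ and $\sup_{t\le T}E$. Define

$$
\mathbf B=(\partial_y\Theta,-\partial_x\Theta)\big((\mathbf r-x_0\hat{\mathbf x})/a\big).
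$$

This field is divergence free and equals $\hat{\mathbf x}$ within a distance of order $a$ from the sheet. It satisfies $\|\mathbf B\|_2\le(\sqrt\pi+\delta)a$. When we test the momentum equation with it, the pressure terms drop out:

$$
\frac{d}{dt}\int\mathbf B\cdot\mathbf j=\int\partial_iB_k\,\mathrm{Re}(\partial_i\psi^*\partial_k\psi)-\dot x_0\int\partial_x\mathbf B\cdot\mathbf j-\int n\,\mathbf B\cdot\nabla V .
$$

The first two terms are $O(H/a)$, by Eq. (3). The last is $\dot P$, up to an exponentially small Gaussian tail. The initial state is real, so

$$
P=\int\mathbf B\cdot\mathbf j+O(a^{1/4}H). \tag{13}
$$

By Eq. (2), $\dot E=\dot x_0\dot P$ during the push. Hence

$$
E(t)=E(0)+\dot x_0P(t)-\frac vT\int_0^tP\,dt'. \tag{14}
$$

Equations (3) and (13) give $P=O(a\sqrt H+a^{1/4}H)$. Inserting this in Eq. (14) gives $H=O(a+\sqrt{aH}+a^{-1/4}H)$. Therefore $H\le Ca$.

The part of $\int\mathbf B\cdot\mathbf j$ that comes from $S$ is $O(a^{5/4})$. Apply the Cauchy–Schwarz inequality to the rest, and use that $\delta$ is arbitrary. We obtain

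$$
E\ge\int_Se+\frac{P^2}{2\pi a^2}-o(a). \tag{15}
$$

*Mass balance.* Next we test the continuity equation with

$$
\Phi_a=a\,\Phi\big((\mathbf r-x_0\hat{\mathbf x})/a\big)\,\min\left(1,|x-x_0|/w_0\right).
$$

This gives

$$
\frac{d}{dt}\int\Phi_a(n-1)=\int\nabla\Phi_a\cdot\mathbf j-\dot x_0\int\partial_x\Phi_a\,(n-1).
$$

In the core $|x-x_0|<w_0$, $|y|<a$, we have $V\ge e^{-2}a^3$, so the integral of $n$ over the core is $O(a^{-2})$. There $|\nabla\Phi_a|=O(a/w_0)$. The core thus contributes $O(\sqrt a/w_0)$ to the first term. It contributes $2a^2\dot x_0\int\Phi(0^+,y)\,dy+O(a)$ to the second.

Outside the core, $\nabla\Phi_a$ is bounded and lies within $2\delta a+o(a)$ of $\mathbf B$ in $L^2$. By Eq. (3), this region contributes $O(a)$ to the second term. With Eq. (13) we find

$$
\Big|\frac{d}{dt}\int\Phi_a(n-1)-P+\pi a^2\dot x_0\Big|\le C\delta a^{3/2}+o(a^{3/2}).
$$

Equation (3) also gives $\int\Phi_a(n-1)=O(a^{5/2})=o(Ta^{3/2})$. Averaging over time, and letting $\delta\to0$ after $a\to\infty$, we get

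$$
\frac1T\int_0^TP\,dt=\tfrac12\pi a^2v+o(a^{3/2}).
$$

Equations (10) and (14) now yield

$$
E(T)\le2\sigma a+vP(T)-\tfrac12\pi a^2v^2+o(a).
$$

On the other hand, the smallness of $n$ in the core gives $\int m\,dy=o(a)$. Equation (11) then shows that $\int_Se\ge2\sigma a-o(a)$. Comparing with Eq. (15), we find $(P-\pi a^2v)^2=o(a^3)$. At the end of the push, therefore,

$$
P=\pi a^2v+o(a^{3/2}),\qquad E=3\sigma a+o(a),\qquad \int_Se=2\sigma a+o(a). \tag{16}
$$

*Effect of the seed.* The seed changes $E$ by $\int(\mathbf j\cdot\nabla\Sigma+\frac12n|\nabla\Sigma|^2)$. The core contributes $o(a)$. Elsewhere $|\nabla\Sigma|\le C/R$, on an area at most $4aR$. By Eq. (3), the change is at most $Ca/\sqrt R+o(a)$. Both $P$ and $\int\mathbf B\cdot\mathbf j$ change by $O(a)$.

The purpose of the seed is to prevent $\psi$ from being odd across the sheet. Fix an even bump function $\zeta(x)\ge0$ supported in $1<|x|<2$. Before the seed, put

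$$
c_\pm(y)=\int_{\pm x>0}\psi\zeta\,dx,\qquad c_0=\int_0^\infty\phi\zeta\,dx>0 .
$$

By Eqs. (11) and (16), the averages over $|y|<a$ of $|e_1-\sigma|$, of $m$ and of $\int_{|x|<\sqrt a}|\partial_y\psi|^2dx$ tend to zero. Fix $R\ge2$. By Eq. (12), on all but a vanishing fraction of the periods $2\pi R$, the functions $c_\pm$ are nearly constant and have modulus close to $c_0$.

After the seed, $\int\psi\zeta\,dx=c_-+e^{i\beta\sin(y/R)}c_+$ for $|y|\le a-R$. Over such a period its mean square is at least

$$
2c_0^2\left(1-|J_0(\beta)|\right)-o(1),
$$

where $J_0$ is the Bessel function and $|J_0(\beta)|<1$. Its modulus is at most $2c_0+o(1)$, and it varies by at most $C/R+o(1)$ over a unit interval.

Let $\eta(y)$ be a smooth bump of unit integral supported in $(0,1)$. We conclude that there is $z_0>0$, independent of $R$, with the following property. For each large $R$ and all sufficiently large $a$,

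$$
\Big|\int\psi(\mathbf r,T^+)\,\zeta(x)\,\eta(y-k)\,d\mathbf r\Big|\ge z_0 \tag{17}
$$

for at least a fraction $z_0$ of the integers $k$ with $[k,k+1]\subset(-a,a)$.

*Energy removed by the ramp.* The drop of $V_0$ at $t=T$ lowers $E$. During the ramp, Eq. (2) shows that $E$ decreases further, by a total amount at least

$$
G=\int_T^{T+1}\!dt\int_{-a}^a\mathcal N\,dy,\qquad \mathcal N(y,t)=\frac1{w_0}\int e^{-2x^2/w_0^2}\,n\,dx .
$$

The momentum barely changes, because

$$
|\dot P|\le2\|V\|_\infty^{1/2}\Big(\int Vn\Big)^{1/2}\|\nabla\psi\|_2=O\big(a/\sqrt{w_0}\big).
$$

This proves the first part of Eq. (9). Equations (13) and (15) remain valid during the ramp. Thus

$$
\begin{aligned}
E(T+1)&\le3\sigma a-G+Ca/\sqrt R+o(a),\\
\int_Se&\le2\sigma a+Ca/\sqrt R+o(a)\qquad(T<t<T+1).
\end{aligned} \tag{18}
$$

Suppose that no choice of $R$ and $g$ gives the second part of Eq. (9) for all large $a$. Then we can choose a sequence with $R\to\infty$, and with $a$ growing fast enough, along which $G/a\to0$, Eq. (17) holds, and the errors in Eq. (18) are $o(a)$.

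We have $m^2\le C\mathcal N$. By Eqs. (11) and (18), the average over $t$ and $y$ of

$$
|e_1-\sigma|+\int_{|x|<\sqrt a}|\partial_y\psi|^2dx+\mathcal N \tag{19}
$$

tends to zero. By Chebyshev's inequality, there is an interval $[k,k+1]$ on which Eq. (17) holds and the integral of expression (19) over $y$ and $t$ tends to zero. Translate this interval and the time interval to $(0,1)$.

On bounded boxes, $\psi$ is bounded in $L^2_tH^1$ and in $L^{2+2\gamma}$. Also $\int V|\psi|\,dx\le C\sqrt{\mathcal N}$, which tends to zero in $L^2$. By Eq. (1), the pairing of $\psi$ with any smooth spatial test function has a time derivative bounded in $L^p$ for some $p>1$.

The Aubin–Lions lemma gives a subsequence converging in $L^2_{\rm loc}$ to some $\Psi$, and these pairings converge uniformly in time. The nonlinear term converges in $L^1_{\rm loc}$. So $\Psi$ solves Eq. (1) with $V=0$, including across $x=0$.

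The limit does not depend on $y$. By Eq. (12), applied for almost every $(y,t)$, it has the form $\Psi=\phi(|x|)e^{i\theta_\pm(t)}$. Since $\phi$ is a stationary solution, the equation on $x\ne0$ forces $\theta_\pm$ to be constant in time. The equation at $x=0$ forbids a jump of $\partial_x\Psi$, so

$$
\phi'(0)\left(e^{i\theta_+}+e^{i\theta_-}\right)=0 .
$$

Thus $\Psi$ is odd in $x$, and its pairing with $\zeta\eta$ vanishes at all times. This contradicts Eq. (17) and proves Theorem 2. ∎

The last argument also shows what the seed does. Without it, the ramp can fail only if the phase difference across the sheet is locked to $\pi$ along nearly its whole length. A seed of any fixed amplitude excludes this case.

## IV. Conclusions

We have found the sharp large-momentum threshold $E=3(\sigma^2P^2/2\pi)^{1/3}$, below which a planar Fermi superfluid must contain vortices of both signs. We have also proved that a moving light sheet takes the ground state below it. The dipoles then survive for all time, whatever sound, collisions or partial annihilations occur. The total length needed to join vortices to antivortices never falls below a fixed multiple of the length of the sheet.

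The conclusion is unaffected by any disturbance that changes $E$ by $o(a)$ and $P$ by $o(a^{3/2})$. Since the speed $v$ tends to zero as $a$ grows, no positive speed protects the superfluid against all obstacles.

These are theorems about the planar NLSE on a uniform background. They do not cover the radial trap or the round beam simulated in Ref. [4], and they do not count the vortices. The protocol uses a weak seed, and the constants $g$, $s$, $R$ and the least admissible $a$ are not explicit. Finally, the sheet is thinner than the healing length, a scale on which the NLSE describes a real BCS gas only qualitatively.
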